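\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dd}{\mathrm{d}}

\title{Asymptotic enumeration of labelled 4-regular planar graphs via tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Noy, Requil\'e and Ru\'e proved that the number of labelled 4-regular planar graphs on $n$ vertices is asymptotic to $g\cdot n^{-7/2}\rho^{-n}n!$, where $\rho\approx 0.24377$ is a root of an explicit polynomial of degree 14.
Their proof rests on a large computer elimination.
We give a short proof that can be checked with a calculator.
We decompose along edge cuts and weight each map by the inverse of the number of embeddings of its graph.
This reduces the problem to three equations involving Tutte's series for 3-connected maps, and the polynomial of degree 14 comes from the resultant of two quadratics.
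\end{abstract}

%
%
\section{Introduction and statement of results}

Let $g_n$ be the number of labelled simple 4-regular planar graphs on $n$ vertices, and let $c_n$ be the number of connected ones.
Noy, Requil\'e and Ru\'e found equations determining these numbers in \cite{NRR19}, and obtained their asymptotic growth in \cite{NRR20}.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{NRR20}.

The usual way to count planar graphs is to split them along vertex cuts until the pieces are 3-connected.
By Whitney's theorem \cite{W32}, such pieces can be counted as maps.
This was carried out for 2-connected planar graphs by Bender, Gao and Wormald \cite{BGW02}, for all planar graphs by Gim\'enez and Noy \cite{GN09}, and for cubic ones by Bodirsky, Kang, L\"offler and McDiarmid \cite{BKLM07}.
In the 4-regular case the 3-connected pieces have double edges, and one needs their generating function in two variables.
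This is the expensive part of \cite{NRR19,NRR20}.
It takes several systems of more than a dozen equations each, two interpolations at 161 points, and about a day of computer time.
The singularity is then extracted from the discriminant of a polynomial of degree 29.

We avoid these bivariate series by splitting along \emph{edge} cuts.
Removing the 2-edge cuts leaves a 4-edge-connected multigraph.
Its embeddings are counted by the classical decomposition along 4-edge cuts, due to Tutte \cite{T63} and to Mullin and Schellenberg \cite{MS68}, which involves only one explicit series in one variable.
The key observation is that the number of embeddings of a given multigraph, and its number of double edges, can both be read from this decomposition (Lemma~\ref{lem:emb}).
Passing from maps to graphs then amounts to changing the ratio of one geometric series.

The model for this step is the enumeration of alternating links by Sundberg and Thistlethwaite \cite{ST98}; see also Zinn-Justin and Zuber \cite{ZZ02}.
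They keep Tutte's series unchanged and modify the equation for sums of tangles to account for flypes.
Here Whitney flips take the place of flypes.
The language of tangles is Conway's \cite{C70}, and our networks, with their loop and series cases, follow \cite{BKLM07,NRR19}.
No result of \cite{NRR19,NRR20} is used.

\begin{theorem}\label{thm:main}
(a) As $n\to\infty$,
\[
	c_n \sim c\cdot n^{-7/2}\cdot\gamma^n\cdot n!, \qquad c\approx 0.0013911,\qquad \gamma=\rho^{-1}\approx 4.10228,
\]
where $\rho\approx 0.24377$ is the smallest positive root of
\begin{equation}\label{eq:P}
\begin{split}
P(x)={}& 12397455648000x^{14} + 99179645184000x^{13} - 263210377713408x^{11} \\
	& + 4123379191922784x^{10} - 1230249287613888x^9 - 18655766288483533x^8 \\
	& + 51831438989552290x^7 + 97598878903661028x^6 + 620596059256280x^5 \\
	& + 15894289357702528x^4 - 63729042783408384x^3 - 66418928650596352x^2 \\
	& + 64476004593270784x - 10926773975384064 .
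\end{split}
\end{equation}
(b) There is a constant $g>0$ such that $g_n\sim g\cdot n^{-7/2}\cdot\gamma^n\cdot n!$.
\end{theorem}

\paragraph{Remark.}
In \cite{NRR20} the constant term of $P$ is printed with an extra final digit 8.
This is a misprint, since the polynomial as printed is negative on $[0,1/4]$.
All other coefficients agree with \eqref{eq:P}.
The further theorems of \cite{NRR20}, on graphs of higher connectivity and on simple maps, are not treated here.

\medskip

Section~\ref{sec:prelim} fixes the terminology and states the classical results that we need.
Section~\ref{sec:tangles} counts weighted tangles, and Section~\ref{sec:graphs} derives the equations for graphs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:asymptotic}.
That section ends with a closed formula for $g$, a constant which was only estimated numerically in \cite{NRR20}.

%
%
\section{Preliminaries}\label{sec:prelim}

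\subsection{Planar graphs and maps}

An \emph{embedding} of a connected multigraph is a planar rotation system, with all edges regarded as distinguishable.
Maps are unlabelled and rooted at a directed edge, whose tail is the \emph{root vertex}.
A rooted map has no non-trivial automorphism.
By Whitney's theorem \cite{W32}, a simple 3-connected planar graph has exactly two embeddings, which are mirror images.

For a set $U$ of vertices, let $\cut(U)$ be the number of edges leaving $U$.
In a 4-regular multigraph this number is even.
A \emph{core} is a 4-regular planar multigraph with $\cut(U)\ge4$ for every non-empty proper subset $U$.
The core with one vertex has two loops, and the core with two vertices is a quadruple edge.
Larger cores have no loops and no triple edges.

A \emph{polyhedron} is a core with at least five vertices in which $\cut(U)=4$ only when $U$ or its complement is a single vertex.
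A polyhedron is simple, since the ends of a double edge form a set with $\cut(U)=4$.
It is also 3-connected.
Indeed, suppose that deleting at most two vertices leaves two non-empty sets $U,U'$ with no edge between them.
Then $\cut(U)+\cut(U')\le8$, so $U$ and $U'$ are single vertices, and there are at most four vertices in all.

\paragraph{Tangles.}
Take a rooted map whose multigraph is a core with at least two vertices, and delete the root vertex but keep its four edges.
The result $T$ is a \emph{tangle}, and the original map is its \emph{closure} $\overline T$.
We draw $T$ in a disc, with four \emph{legs} NW, NE, SE, SW, the leg NW being the root edge.
The \emph{horizontal sum} of $T_1,\dots,T_k$ is formed by placing them in a row and joining the two right legs of each to the two left legs of the next.
\emph{Vertical sums} are defined in the same way with a column.

We use the following classical decomposition \cite{T63,MS68}.
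Every tangle is of exactly one of four types:
\begin{itemize}
	\item[(T1)] a single vertex;
	\item[(T2)] a horizontal sum of $k\ge2$ tangles, none of which is a horizontal sum;
	\item[(T3)] a vertical sum of $k\ge2$ tangles, none of which is a vertical sum;
	\item[(T4)] \emph{polyhedral}: a rooted map of a polyhedron, with the root vertex deleted and every other vertex replaced by a tangle.
\end{itemize}
The decomposition is unique, and every such construction yields a tangle.
In \cite{MS68} this is stated for the dual maps: tangles are dual to simple quadrangulations, sums to those with a diagonal, and polyhedra to irreducible ones.

In cases (T2)--(T4) we call the constituent tangles the \emph{parts} of $T$.
Contracting each part to a vertex turns $\overline T$ into its \emph{skeleton}.
The skeleton is a polyhedron in case (T4), and otherwise a cycle of length $k+1\ge3$ with every edge doubled.

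\subsection{Generating functions}

Let $S(y)$ count rooted maps of polyhedra by non-root vertices, or equivalently, rooted 3-connected maps by non-root edges.
Tutte's formula \cite{T63}, in the form given in \cite[Section 3]{ZZ02}, is
\begin{equation}\label{eq:S}
	S(y)=S_0(y)+\frac{(1-4y)^{3/2}}{2(y+2)^3},\qquad
	S_0(y)=\frac{y(1-y)}{1+y}-\frac{1+10y-2y^2}{2(y+2)^3}.
\end{equation}
Thus $S(y)=y^5+4y^7+\cdots$ is analytic at every point of the disc $|y|\le1/4$ except $1/4$, and
\[
	S(1/4)=S_0(1/4)=\frac1{540},\qquad S'(1/4)=S_0'(1/4)=\frac{167}{2025}.
\]

We also use the transfer theorem \cite[Section VI.3]{FS09}, in the following form.
Let $F$ be analytic at every point of the disc $|x|\le\rho$ except $\rho$.
Suppose that near $\rho$ it is a convergent power series in $X=\sqrt{1-x/\rho}$, whose first non-zero odd term is $F_kX^k$.
Then
\begin{equation}\label{eq:transfer}
	[x^n]F(x)\sim \frac{F_k}{\Gamma(-k/2)}\,n^{-k/2-1}\rho^{-n}.
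\end{equation}

%
%
\section{Equations for tangles}\label{sec:tangles}

Let $e(T)$ be the number of embeddings of the multigraph of $\overline T$ that keep the given rotation at the root vertex.
This is the number of ways to draw $T$ in a disc with its legs in the given cyclic order.
By reflection, the reverse order also admits $e(T)$ drawings.
Call a tangle \emph{rigid} if it is a vertical sum or polyhedral.
Each part of a horizontal sum is then a single vertex or rigid.

\begin{lemma}\label{lem:emb}
Let $T$ be a tangle with parts $T_1,\dots,T_k$, and put $\Pi=e(T_1)\cdots e(T_k)$.
\begin{itemize}
	\item[(a)] If $T$ is polyhedral, then $e(T)=\Pi$ and $\overline T$ has $2\Pi$ embeddings.
	Every double edge of $\overline T$ lies inside a part.
	\item[(b)] If $T$ is a horizontal sum and $j$ of its parts are single vertices, then $e(T)=2^{\max(j-1,0)}\Pi$ and $\overline T$ has $2^{j+1}\Pi$ embeddings.
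	The double edges of $\overline T$ are those inside the parts, and one for each two single vertices that are consecutive on the skeleton, the root vertex included.
\end{itemize}
\end{lemma}

\begin{proof}
Each part is connected and has a connected complement in $\overline T$.
So in any embedding it lies in a disc whose boundary is crossed only by its legs.
An embedding of $\overline T$ therefore consists of an embedding of the skeleton and, for each part, a drawing with the cyclic order of legs that this embedding prescribes.
Since polyhedra are simple and 3-connected, (a) follows from Whitney's theorem.

In any embedding of a doubled cycle of length at least three, each double edge bounds a face, because the remaining vertices induce a connected graph.
Hence its embeddings are obtained from the given one by choosing, independently for each double edge, whether to swap its two edges.

It follows that in every drawing of a rigid tangle the legs NW and NE are consecutive.
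For a vertical sum they form a double edge of its skeleton, and for a polyhedral tangle only the given order and its reverse occur.

Now let $T$ be a horizontal sum.
If the same choice is made on both sides of $T_i$, its legs are in the given order or its reverse, and there are $e(T_i)$ drawings.
If the choices differ, its legs NW and NE become opposite.
Then a single vertex has one drawing and a rigid tangle has none.
So the choice can change only at the $j+1$ single vertices of the cycle, counting the root vertex.
These cut the cycle into $j+1$ arcs, which gives $2^{j+1}\Pi$ embeddings.
The rotation at the root vertex is kept exactly when no swap is made on the arcs that touch it, and this leaves $\max(j-1,0)$ free arcs.

Finally, the two left legs of a rigid tangle belong to different parts of it, and so do its two right legs.
Hence the two edges between neighbours on the skeleton are parallel in $\overline T$ only if both neighbours are single vertices.
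\end{proof}

Give a tangle $T$ with $n$ vertices and $\delta$ double edges (legs are not counted) the weight $z^n\theta^\delta/e(T)$.
Let $y$ be the total weight of all tangles, and $K$ that of the rigid ones.
Put
\begin{equation}\label{eq:avw}
	a=\frac1{1-K},\qquad v=\frac{z\theta}2,\qquad w=v+\frac{z(a-1)}2 .
\end{equation}
Similarly, consider a rooted map of a core with $n\ge3$ vertices, $e$ embeddings, and $\delta$ double edges not containing the root edge.
Give it the weight $z^n\theta^\delta/e$.
Let $M$ be the total weight of these maps, and $M^*$ that of the maps whose root edge lies in a double edge.

\begin{lemma}\label{lem:tangles}
The following equations hold:
\begin{align}
	y&=z+2K-S(y), & y&=a-1+\frac{a^2z}{1-w}, \label{eq:y}\\
	M&=z\left(\frac{S(y)}2+\frac a{1-w}-1-K-v\right), & M^*&=z\left(\frac w{1-w}-v\right). \label{eq:M}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:emb}(a), polyhedral tangles have total weight $S(y)$.
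Reflection in the diagonal through NW exchanges horizontal and vertical sums and preserves all weights.
So each kind of sum has weight $K-S(y)$, which gives the first equation.

Every tangle is, in a unique way, a row of $k\ge1$ tangles that are single vertices or rigid.
Suppose that $j$ of them are single vertices.
They cut the row into $j+1$ \emph{runs} of rigid tangles, possibly empty.
A run has weight $a$, and a non-empty run has weight $a-1$, so the case $j=0$ contributes $a-1$.
By Lemma~\ref{lem:emb}(b), a run between two single vertices carries an extra factor $1/2$, and a factor $\theta$ if it is empty.
Together with the vertex on its left, it has weight $z(\theta+a-1)/2=w$.
Each $j\ge1$ thus contributes $a\,w^{j-1}za$, which gives the second equation.

We turn to closures.
Polyhedral tangles contribute $zS(y)/2$ to $M$, and horizontal sums with $j=0$ contribute $(z/2)(a-1-K)$.
For $j\ge1$, we distribute the factor $2^{-j-1}$ over the single vertices and the root vertex.
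The root vertex then has weight $z/2$.
The first run has weight $a$, with no factor $\theta$, because the double edge that it may create contains the root edge.
Each single vertex, with the run on its right, has weight $w$.
The sum over $j\ge1$ is $(z/2)\,aw/(1-w)$.
From this we remove the term $(z/2)v$, which comes from the one-vertex tangle.
Doubling, to include vertical sums, we obtain
\[
	M=\frac{zS(y)}2+z\left(a-1-K+\frac{aw}{1-w}-v\right),
\]
as claimed.
The root edge lies in a double edge exactly when $j\ge1$ and the first run is empty, which gives $M^*$.
\end{proof}

%
%
\section{Counting 4-regular planar graphs}\label{sec:graphs}

\subsection{Networks}

A \emph{network} is a labelled connected 4-regular planar multigraph with a directed root edge whose deletion leaves a simple graph.
The ends of the root edge are its \emph{poles}, and they may coincide.
To \emph{insert} a network with root edge $s't'$ into a directed edge $st$, we delete both edges and add $ss'$ and $t't$.
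This preserves planarity.

A network is \emph{prime} if its root edge lies in no 2-edge cut.
When the root edge of a network is deleted, every bridge of the remaining graph separates the poles, by parity.
Cutting these bridges shows that a network is, in a unique way, a non-empty chain of prime networks.

\begin{lemma}\label{lem:core}
Every prime network is obtained in exactly one way from a core with a directed root edge, by inserting networks into some of its non-root edges.
Conversely, such insertions give a prime network if and only if every non-root loop receives a network with distinct poles, and at most one edge in each class of parallel non-root edges receives nothing.
\end{lemma}

\begin{proof}
In a prime network, call a set $U$ of vertices a \emph{piece} if it contains no pole and $\cut(U)=2$.
Every non-empty proper set has $\cut(U)\ge2$.
So a piece and its complement are connected, and a piece with its two outer edges joined is a network.
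If two pieces $U,U'$ meet, then $\cut(U\cup U')\le\cut(U)+\cut(U')-\cut(U\cap U')\le2$.
If they are disjoint and adjacent, then again $\cut(U\cup U')\le 2$.
Hence the maximal pieces are disjoint and non-adjacent.

Replace each maximal piece by an edge.
A 2-edge cut of the result would either contain the root edge, contradicting primality, or give a piece containing a surviving vertex.
So the result is a core.

Conversely, after insertions into a core, any cut separating two vertices of the core still has at least four edges.
So the root edge lies in no 2-edge cut, and the maximal pieces are exactly the inserted networks.
The stated condition says that deleting the root edge leaves a simple graph.
\end{proof}

Let $D$, $L$ and $N=D-L$ be the exponential generating functions of all networks, of those with equal poles, and of those with distinct poles, with $x$ marking vertices.
Let $C(x)=\sum c_nx^n/n!$.
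From now on we set
\begin{equation}\label{eq:subst}
	u=1+D,\qquad z=xu^2,\qquad \theta=1-u^{-2},\qquad\text{so that}\quad v=x\left(D+\frac{D^2}2\right)=\frac{z-x}2 .
\end{equation}

\begin{lemma}\label{lem:networks}
We have $L=xN/2$, and
\begin{align}
	D&=uL+\frac{x^2u}6\,(3D^2+D^3)+M, \label{eq:D}\\
	4xC'(x)&=(1+x^2)D-L-L^2-\frac{xw}{1-w}. \label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
If $E$ counts prime networks, the chain decomposition gives $D=E+ED=uE$.
We compute $E$ according to the number $n$ of vertices of the core.

The case $n=1$ gives exactly the networks with equal poles.
The non-root loop receives a network with distinct poles, whose orientation is immaterial.
Hence $L=xN/2$.

If $n=2$, the three non-root edges receive a set of two or three networks.
This gives $x^2(D^2/2+D^3/6)$.

Let $n\ge3$, and fix a vertex-labelled rooted core with $e$ embeddings and $\delta$ double edges not containing the root edge.
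It has $2n-1$ non-root edges, so the admissible insertions are counted by
\[
	u^{2n-1-2\delta}\left(D+\frac{D^2}2\right)^{\delta}=\frac{u^{2n-1}\theta^\delta}{2^\delta}.
\]
Exchanging two parallel non-root edges changes the embedding but not the map.
So this core underlies exactly $e/2^\delta$ vertex-labelled rooted maps.
Each rooted map has $n!$ labellings, and so contributes $x^nu^{2n-1}\theta^\delta/e$ to $E$.
The total is $M/u$, which proves \eqref{eq:D}.

The series $4xC'(x)$ counts the networks that are simple graphs.
Those whose root edge is a loop are counted by $L$.
Suppose instead that the root edge is parallel to another edge.
If the network is not prime, it is a chain of two networks with equal poles, counted by $L^2$.
If it is prime, the other edge is an edge of the core that receives nothing.
This gives $x^2D^2/2$ for $n=2$ and $M^*/u^2$ for $n\ge3$.
Subtracting these four terms from $D$ yields \eqref{eq:C}.
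\end{proof}

\subsection{Two forms of the system}

\paragraph{The positive form.}
We have $L=xN/2$ and $D=(1+x/2)N$.
By \eqref{eq:subst}, \eqref{eq:avw} and the second equation in \eqref{eq:y}, each of $u,z,v,a,w,y$ is an explicit power series in $x,N,K$ with non-negative coefficients.
The same holds for $M$, by \eqref{eq:M}, since $a/(1-w)$ dominates $1+K+v$ coefficientwise.
Equation \eqref{eq:D} and the first equation in \eqref{eq:y} become
\begin{equation}\label{eq:pos}
\begin{split}
	N&=LD+\frac{x^2u}6\,(3D^2+D^3)+M,\\
	K&=S(y)+(a-1-K)+z\left(\frac{a^2}{1-w}-1\right).
\end{split}
\end{equation}
This is a system $V=\Phi(x,V)$ for $V=(N,K)$.
The series $\Phi$ has non-negative coefficients and no term of total degree less than two.
As a check, iterating it gives $4xC'(x)=x^6/2+2x^8+\cdots$.
So $c_6=15$ and $c_8=2520$, the numbers of labelled octahedra and square antiprisms.

\paragraph{The polynomial form.}
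Put $b=1-K$ and $p=6+6x-2x^2-x^3$.
For $x\neq-2$, $K\ne1$ and $w\ne1$, the system \eqref{eq:pos} together with the definition of $y$ is equivalent to
\begin{align}
	\big((1+y)b-1\big)\big((2+x)b-z\big)&=2z, \label{eq:I}\\
	2K+z-y&=S(y), \label{eq:II}\\
	(2+x)\big(z^2+3(1+y)(2b-z)\big)-3xz&=2up. \label{eq:III}
\end{align}
Indeed, the definition of $y$ reads $az/(1-w)=(1+y)b-1$, and $2b(1-w)=(2+x)b-z$.
This gives \eqref{eq:I}, and \eqref{eq:II} is the first equation in \eqref{eq:y}.
Using these two equations, the three terms on the right of \eqref{eq:D} are
\[
	\frac{z-xu}{2+x},\qquad \frac{z^2}6-\frac{xz}2+\frac{x^2u}3,\qquad (1+y)\left(b-\frac z2\right)-1-\frac z2+\frac{xz}2 .
\]
Multiplying \eqref{eq:D} by $6(2+x)$ now gives \eqref{eq:III}.
No property of $S$ was used, so the equivalence persists if $S(y)$ is replaced throughout by any other quantity.

%
%
\section{Asymptotic enumeration}\label{sec:asymptotic}

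We shall find a solution of the system with $y=1/4$.
A standard comparison argument for positive systems then shows that the generating functions reach it.
Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lem:analytic}
Let $\Phi(x,V)$ be a vector of power series with non-negative coefficients and no term of total degree less than two.
Let $V(x)$ be the formal solution of $V=\Phi(x,V)$ with $V(0)=0$.
Suppose that $(\rho,V_*)$ is a positive solution at which $\Phi$ and its first derivatives converge.
Suppose also that the Jacobian matrix $J=\Phi_V(\rho,V_*)$ satisfies $J\xi<\xi$ for some vector $\xi>0$.
Then $V(x)$ has non-negative coefficients, $V(\rho)=V_*$, and $I-\Phi_V(x,V(x))$ is invertible for all $|x|\le\rho$.
\end{lemma}

\begin{proof}
The iterates of $\Phi$, started at $0$, increase coefficientwise to $V(x)$.
By induction their values at $\rho$ are at most $V_*$, so $\Delta=V_*-V(\rho)\ge0$.
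The derivatives of $\Phi$ are increasing, so $\Delta=\Phi(\rho,V_*)-\Phi(\rho,V(\rho))\le J\Delta$.
The hypothesis on $\xi$ implies that $J$ has spectral radius less than 1, and hence $\Delta=0$.
For $|x|\le\rho$, the entries of $\Phi_V(x,V(x))$ are bounded in modulus by those of $J$.
So this matrix also has spectral radius less than 1.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}

\emph{The critical point.}
Set $y=1/4$ and $t=27z$.
Equation \eqref{eq:II} gives $2b-z=236/135$, that is, $b=(5t+236)/270$.
Equations \eqref{eq:I} and \eqref{eq:III} become
\begin{equation}\label{eq:crit}
	x=\frac{8(49t-236)}{(t+4)(5t+236)},\qquad
	(2+x)\left(z^2+\frac{59}9\right)-3xz-2up=0,
\end{equation}
with $u=\sqrt{z/x}$.
The left side of the second equation is thus an explicit function of $t$.
It is about $-1.3\cdot10^{-7}$ at $t=6.5868484$ and about $5\cdot10^{-8}$ at $t=6.5868485$, so it has a zero in between.
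Fix such a zero, and let $\rho$ be the corresponding value of $x$.
At this point
\[
	\rho\approx0.2437668,\quad z\approx0.2439574,\quad D\approx0.0003907,\quad K\approx0.0039473,\quad w\approx0.0005787 .
\]
Here and below, decimals are accurate to one unit in the last place.
We have obtained a positive solution $(\rho,V_*)$ of \eqref{eq:pos}.
Since $K<1$, $w<1$ and $y=1/4$, the series $\Phi$ and its first derivatives converge there.

\medskip
\emph{The linearised system.}
Replace $S(y)$ by $S_0(y)+\varepsilon$, where $\varepsilon$ is a new variable.
The modified system is analytic near $(x,\varepsilon,V)=(\rho,0,V_*)$, and has the same Jacobian matrix $J$ there.
We differentiate \eqref{eq:I}--\eqref{eq:III} at this point.
In the third equation we substitute $2\,\dd u/u=\dd z/z-\dd x/x$, and eliminate $\dd b$ with the second.
The result is
\begin{align*}
	3.038562\,\dd K+2.245066\,\dd z&=0.244099\,\dd x+1.983094\,\dd y,\\
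	2\,\dd K+\dd z&=\tfrac{2192}{2025}\,\dd y+\dd\varepsilon,\\
	29.69152\,\dd z+8.41413\,\dd\varepsilon&=26.26456\,\dd x+2.65928\,\dd y .
\end{align*}
Solving, and using $w=(az-x)/2$ for the last column, we find the coefficients of $\dd x$ and $\dd\varepsilon$ in each differential:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
	 & \dd y & \dd z & \dd K & \dd D & \dd w\\ \hline
	\dd x & 1.454825 & 1.014881 & 0.279962 & 0.028907 & 0.043872\\
	\dd\varepsilon & 4.802671 & 0.146760 & 3.025992 & 0.300907 & 0.445708
\end{array}
\end{equation}
We have $(1+\rho/2)\,\dd N=\dd D-(N/2)\,\dd x$ and $N<0.0004$.
So the first row gives a positive vector $\xi=(\dd N/\dd x,\dd K/\dd x)$.
It satisfies the linearisation of \eqref{eq:pos}, namely $\xi=J\xi+\Phi_x(\rho,V_*)$.
Both coordinates of $\Phi_x(\rho,V_*)$ are positive, so $J\xi<\xi$ and Lemma~\ref{lem:analytic} applies.
In particular, the series $y(x)$ converges at $\rho$, and $y(\rho)=1/4$.

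\medskip
\emph{Other points of the circle.}
The series $y(x)=x+\cdots$ has non-negative coefficients.
So if $|x_0|=\rho$ and $x_0\ne\rho$, then $|y(x_0)|\le1/4$ and $y(x_0)\neq1/4$.
Also $|K(x_0)|<1$ and $|w(x_0)|<1$.
Hence $\Phi$ is analytic at $(x_0,V(x_0))$.
By Lemma~\ref{lem:analytic} and the implicit function theorem, $V(x)$ continues analytically to $x_0$.
By \eqref{eq:C}, so does $xC'(x)$.

\medskip
\emph{The expansion at $\rho$.}
As $I-J$ is invertible, the modified system defines $V$ as an analytic function of $(x,\varepsilon)$ near $(\rho,0)$.
Then $y$ and the right side of \eqref{eq:C} are analytic functions $\eta(x,\varepsilon)$ and $f(x,\varepsilon)$.
From \eqref{eq:table} we get
\[
	\mu:=4\rho\,\eta_x(\rho,0)\approx1.418553,\qquad
	\nu:=f_\varepsilon(\rho,0)\approx0.950771\cdot0.300907-0.244049\cdot0.445708\approx0.177319 .
\]
For real $x$ slightly less than $\rho$, put $Y=\sqrt{1-4y(x)}>0$.
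By \eqref{eq:S}, the generating functions solve the modified system with $\varepsilon=32Y^3/(9-Y^2)^3$.
Therefore
\[
	Y^2=1-4\eta\left(x,\frac{32Y^3}{(9-Y^2)^3}\right).
\]
Since $\eta_x(\rho,0)\ne0$, this determines $x$ as an analytic function of $Y$, with $1-x/\rho=Y^2/\mu+O(Y^3)$.
Taking square roots and inverting, we see that $Y=\sqrt\mu\,X+O(X^2)$ is an analytic function of $X=\sqrt{1-x/\rho}$.
So is $\varepsilon=\frac{32}{729}\mu^{3/2}X^3+O(X^4)$, and so is
\begin{equation}\label{eq:exp}
	4xC'(x)=f(x,\varepsilon)=f(\rho,0)-\rho f_x(\rho,0)X^2+\frac{32}{729}\,\mu^{3/2}\nu X^3+O(X^4).
\end{equation}
We apply \eqref{eq:transfer}, with $\Gamma(-3/2)=4\sqrt\pi/3$, and divide by $4n$.
This gives $c_n\sim c\,n^{-7/2}\rho^{-n}n!$, where
\[
	c=\frac{2\mu^{3/2}\nu}{243\sqrt\pi}\approx0.0013911,\qquad \rho^{-1}\approx4.10228 .
\]

\medskip
\emph{The polynomial.}
The first equation in \eqref{eq:crit} is the quadratic
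\begin{equation}\label{eq:Q1}
	5xt^2+(256x-392)t+944(x+2)=0 .
\end{equation}
Multiply the second by $3645x$, and eliminate $t^2$ with \eqref{eq:Q1}.
This gives $7290\,xup=\alpha t+\beta$, where
\[
	\alpha=784-120x-661x^2,\qquad \beta=59(x+2)(389x-32).
\]
Squaring and using $27xu^2=t$, we obtain a second quadratic,
\begin{equation}\label{eq:Q2}
	\alpha^2t^2+(2\alpha\beta-1968300\,xp^2)\,t+\beta^2=0 .
\end{equation}
The resultant of \eqref{eq:Q1} and \eqref{eq:Q2} with respect to $t$ is $1475\,x(x+2)P(x)$; see Appendix~\ref{app:res}.
Hence $P(\rho)=0$.
On $[0,1/4]$, keeping only the leading positive term and the negative terms of $P'$, we have
\[
	P'(x)>10^{15}\left(64-\frac{2\cdot67}{4}-\frac{3\cdot64}{16}-1\right)>0 .
\]
So $\rho$ is the smallest positive root of $P$, and (a) is proved.

\medskip
\emph{Arbitrary graphs.}
By integration, $C(x)$ is analytic on $|x|\le\rho$ except at $\rho$.
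By \eqref{eq:exp}, near $\rho$ it is a power series in $X$ whose first odd term is $C_5X^5$, with $C_5\ne0$.
The same then holds for $\sum g_nx^n/n!=\exp C(x)$, with first odd term $\exp(C(\rho))\,C_5X^5$.
By \eqref{eq:transfer}, part (b) holds with $g=c\exp C(\rho)$. \hfill$\square$

\paragraph{Remark.}
Although this is not needed for Theorem~\ref{thm:main}, the constant $g$ can be made explicit.
Regard $u,z,w$ as functions of $x,D,K$, and define a function of four independent variables by
\begin{align*}
	\Psi(x,D,K,y)={}&\frac12\int_0^yS(s)\,\dd s+\frac{y^2}4-\frac{yz}2-(1+y)K+\log\frac{u^2}{(1-K)(1-w)^2}\\
	&-2(1+x)D-\frac{x(1+x)D^2}{2+x}+\frac{z^2}{12}+\frac{2x^2D}3+\frac{x^2}6 .
\end{align*}
Differentiation shows that $\Psi_K=0$ is \eqref{eq:I} and $\Psi_y=0$ is \eqref{eq:II}.
Given \eqref{eq:I}, the equation $\Psi_D=0$ is \eqref{eq:III}.
Moreover, $x\Psi_x-u\Psi_D/2$ is identically equal to the right side of \eqref{eq:C}, with $L=xD/(2+x)$.
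Along the generating functions, $\Psi$ therefore has derivative $4C'(x)$ and vanishes at $x=0$.
So $C(x)=\Psi/4$, an identity in the spirit of the dissymmetry formulas of \cite{CFKS08}.
The integral is elementary, and at the critical point we get $C(\rho)\approx6.7\cdot10^{-6}$.
Thus $c/g\approx0.999993$, in agreement with the estimate in \cite{NRR20}.

%
%
%
%
\appendix

\section{The resultant}\label{app:res}

Let $t_1,t_2$ be the roots of \eqref{eq:Q1}, and put $q_i=\alpha t_i+\beta$ and $m=1968300\,xp^2=25\cdot78732\,xp^2$.
The resultant of \eqref{eq:Q1} and \eqref{eq:Q2} is
\[
	25x^2(q_1^2-mt_1)(q_2^2-mt_2)=25x^2\big(m^2t_1t_2-m(t_1q_2^2+t_2q_1^2)+(q_1q_2)^2\big).
\]
From $5x\,t_1t_2=944(x+2)$ and $5x(t_1+t_2)=392-256x$, we get
\[
	q_1q_2=59(x+2)R,\qquad 25x^2(t_1q_2^2+t_2q_1^2)=59(x+2)W,
\]
where
\begin{align*}
	R={}&23491091x^3-1957218x^2-23960640x+25014400,\\
	W={}&-18071985856x^5-11577198088x^4+45849314288x^3\\
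	&-246547456x^2-4408262656x+3855122432 .
\end{align*}
The resultant is therefore $1475\,x(x+2)$ times
\[
	2000\cdot78732^2\,x^2p^4-78732\,p^2W+59\,x(x+2)R^2,
\]
and this expands to the polynomial $P(x)$ in \eqref{eq:P}.

\end{document}
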